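\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Rc}{\check R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Eight-vertex model with four helix walls and exact dynamical correlation functions of the XYZ spin helix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using Baxter's intertwining vectors, we compute the partition function of the eight-vertex model on a rectangle whose four walls are independent spin helices. From it we derive a convergent series for all time-dependent two-spin correlation functions of the infinite XYZ chain in a helix (Granovskii--Zhedanov) eigenstate. For a periodic helix, with crossing parameter $M/N$, the series has only $N$ terms. In this case we prove that the correlations spread ballistically, with an explicit distribution of velocities which depends on $N$ but not on $M$.
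\end{abstract}

\section{Introduction}

The XYZ spin chain has a family of factorized eigenstates, the elliptic spin helices. They were found by Baxter \cite{Bax73} and extended to arbitrary spin by Granovskii and Zhedanov \cite{GZ}. These highly excited states have been studied recently as phantom Bethe states \cite{PZK,ZKP} and as quantum many-body scars \cite{BBH}, and their XXZ version has been realized with cold atoms \cite{Jep}; see \cite{GP} for a survey. The dynamics near an elliptic helix has been investigated by spin-wave theory and by numerical simulation \cite{BBH}. To our knowledge, no exact expression is known for its response to a local perturbation, that is, for its dynamical two-point functions.

Such expressions are rare in any interacting chain. For the XXZ chain there are multiple integral and form factor representations in the ground state \cite{KMST,Bab}. For the XYZ chain, where the magnetization is not conserved, there are ground state form factors from the vertex operator approach \cite{Las} and some static correlation functions from separation of variables \cite{NT}. The behaviour on the ballistic scale is usually predicted by generalized hydrodynamics \cite{Doy} rather than derived. In the XXZ chain it depends on the arithmetic of the anisotropy \cite{Pro,CDV}.

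Partition functions with fixed boundaries give another approach to dynamics. St\'ephan \cite{Ste} obtained the return amplitude of an XXZ domain wall from the Izergin--Korepin determinant \cite{Kor,Ize}. Belliard, Pimenta and Slavnov \cite{BPS} extended that determinant to four arbitrary walls, but only for the rational R-matrix (see also \cite{CB}). Related trigonometric formulas are known for the stochastic six-vertex model with Bernoulli boundary data \cite{Agg}. For elliptic weights the domain wall partition function was computed in \cite{Ros,PRS,YZ}. Walls made of chains of intertwining vectors were used in \cite{YZ,Yang}, where all four walls are tied to one dynamical parameter.

In this paper we give each of the four walls of the eight-vertex model its own parameter and compute the partition function. This freedom allows us to differentiate with respect to the mismatch between neighbouring walls, which produces the two-point functions of the helix at all distances and times. For all periodic helices we then find the long-time limit, with an error bound and without any hydrodynamic assumption.

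Section 2 introduces the boundary states, the lattice model and the spin chain. Section 3 gives the recursion relations for the partition function and their solution. In section 4 we obtain the return amplitude of two joined helices and the two-point functions. Section 5 treats periodic helices and their long-time limit, and section 6 contains a summary. Two technical proofs are placed in Appendices A and B.

\section{Eight-vertex model with helix walls}

\subsection{The R-matrix and the intertwiners}

Fix $\tau=i\ell$ with $\ell>0$, and $0<\eta<1$. Let $\theta_j(z)=\theta_j(z|\tau)$ be the Jacobi theta functions, scaled so that the zeros of $\theta_1$ form the lattice $\Z+\tau\Z$. Put
\[
[z]=\frac{\theta_1(z)}{\theta_1'(0)},\qquad \zeta(z)=\frac{d}{dz}\log[z],\qquad
\wp(z)=-\zeta'(z)=\sum_{j\in\Z}\frac{\pi^2}{\sin^2\pi(z+j\tau)} .
\]
Thus $[z+1]=-[z]$, $\zeta(z+\tau)=\zeta(z)-2\pi i$, and $\wp$ differs from the Weierstrass function by a constant. In terms of Pauli matrices the eight-vertex R-matrix is
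\begin{equation}
R(u)=\tfrac12\big(w_1+w_4\,\sigma^1\!\otimes\sigma^1+w_3\,\sigma^2\!\otimes\sigma^2+w_2\,\sigma^3\!\otimes\sigma^3\big),\qquad
w_j=\frac{\theta_j(u+\eta/2)}{\theta_j(\eta/2)} .
\end{equation}
Let $P$ be the permutation and $\Rc=PR$, and let $\Rc_p$ act on the sites $p,p+1$. We use the Yang--Baxter equation and the following standard properties \cite{Bax82,TF}. Here $y,y'\in\C^2$, and $\Omega$ is the singlet $|{\uparrow\downarrow}\rangle-|{\downarrow\uparrow}\rangle$:
\begin{gather}
\Rc(0)=1,\qquad \Rc(-\eta)\,y\otimes y'=\det(y,y')\,\Omega,\label{special}\\
R(u+1)=-\sigma^3_1R(u)\sigma^3_1,\qquad
R(u+\tau)=-e^{-i\pi(\tau+2u+\eta)}\sigma^1_1R(u)\sigma^1_1,\label{quasi}\\
\Rc_2(u+\eta)\Rc_1(u)\,y\otimes\Omega=\frac{[u][u+2\eta]}{[\eta]^2}\,\Omega\otimes y .\label{qdet}
\end{gather}
The quantum determinant relation (\ref{qdet}) also holds with left and right interchanged.

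Baxter's intertwining vector is $\phi(s)=\big(\theta_3(s|2\tau),\theta_2(s|2\tau)\big)^{t}/\theta_1'(0)$. It is even, and
\begin{equation}
\phi(s+1)=\sigma^3\phi(s),\quad \phi(s+\tau)=e^{-i\pi(s+\tau/2)}\sigma^1\phi(s),\quad
\det(\phi(s'),\phi(s))=\big[\tfrac{s'+s}2\big]\big[\tfrac{s'-s}2\big].\label{phi}
\end{equation}
At the site $p\in\Z$ we introduce the vector and the covector
\[
|a;u\rangle_p=\phi(2a-p\eta+u),\qquad \langle c;u|_p=\det\big(\phi(2c+p\eta+u),\ \cdot\ \big).
\]
Their pairing is $[a+c+u][c-a+p\eta]$. With $\rho(u)=[u+\eta]/[\eta]$, the vertex-face correspondence \cite{Bax73} gives
\begin{equation}
\begin{split}
\Rc_p(u-v)\,|a;u\rangle_p|a;v\rangle_{p+1}&=\rho(u-v)\,|a;v\rangle_p|a;u\rangle_{p+1},\\
\langle c;v|_p\langle c;u|_{p+1}\,\Rc_p(u-v)&=\rho(u-v)\,\langle c;u|_p\langle c;v|_{p+1}.
\end{split}\label{VF}
\end{equation}
Our normalization can be confirmed directly. As functions of $u$, the two sides of the first relation have the same multipliers and agree at $u=v$ and $u=v-\eta$. Their difference divided by $[u-v][u-v+\eta]$ is an entire theta function of negative order, hence zero. The second relation follows by transposition, because $\phi$ is even and $\Rc$ is symmetric and commutes with $\sigma^2\otimes\sigma^2$.

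\subsection{The model}

We draw the $m\times n$ rectangle standing on one corner. Lines with parameters $u_1,\dots,u_m$ enter at the sites $1-m,\dots,0$, and lines with parameters $v_1,\dots,v_n$ enter at the sites $1,\dots,n$. Each $u$-line crosses each $v$-line once, with weight $\Rc(u_i-v_j)$. Put
\[
x=n-m .
\]
The $v$-lines then leave at the sites $1-m,\dots,x$, and the $u$-lines at the sites $x+1,\dots,n$.

The walls depend on four independent complex numbers $a,b,c,d$. The line $u_i$ starts with $|a;u_i\rangle$ and ends with $\langle d;u_i|$. The line $v_j$ starts with $|b;v_j\rangle$ and ends with $\langle c;v_j|$. Each of these vectors is taken at the site where the line enters or leaves. We denote the resulting partition function by $Z_{m,n}(a,b,c,d)$. By (\ref{VF}) and the Yang--Baxter equation it is symmetric in the $u_i$ and in the $v_j$. We assume $x\le0$, since the case $x>0$ is the mirror image.

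\subsection{The XYZ chain and its helices}\label{chain}

The Hamiltonian density $h=\Rc'(0)-\rho'(0)$ is, up to a real additive constant,
\begin{equation}
\frac{\theta_1'(0)}{2\theta_1(\eta)}\Big(\frac{\theta_4(\eta)}{\theta_4(0)}\sigma^1\!\otimes\sigma^1+\frac{\theta_3(\eta)}{\theta_3(0)}\sigma^2\!\otimes\sigma^2+\frac{\theta_2(\eta)}{\theta_2(0)}\sigma^3\!\otimes\sigma^3\Big).
\end{equation}
Every XYZ chain whose three real couplings have distinct absolute values takes this form after spin rotations and a rescaling of time.

Consider two helices joined at the origin,
\[
\Psi=\bigotimes_{p\le0}|a;0\rangle_p\otimes\bigotimes_{p>0}|b;0\rangle_p ,
\]
and let $\mathcal V$ be the span of the product vectors that differ from $\Psi$ at finitely many sites. Let $\partial_p$ replace $\phi$ by $\phi'$ at the site $p$. The derivative of (\ref{VF}) shows that $h_p$ acts as $\partial_{p+1}-\partial_p$ on two consecutive vectors of one helix. Hence for $\Xi\in\mathcal V$ the vector
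\begin{equation}
H\Xi=\Big(\sum_{p_0\le p<p_1}h_p+\partial_{p_0}-\partial_{p_1}\Big)\Xi\label{H}
\end{equation}
does not depend on $p_0\le0<p_1$, provided all modified sites lie strictly between $p_0$ and $p_1$. For local operators $O$ we have $[H,O]=\sum_p[h_p,O]$.

Put $a^*=(1+\tau)/2-\bar a$. By (\ref{phi}), $\langle a^*;0|_p$ is proportional to the Hermitian conjugate of $|a;0\rangle_p$. The expectation of $\partial_p$ in this vector is therefore $\frac12\zeta(a+a^*)-\frac12\zeta(a^*-a+p\eta)$. The first term is purely imaginary, and the imaginary part of the second is an absolute constant. Consequently
\[
H_0=H-\tfrac12\big(\zeta(a+a^*)-\zeta(b+b^*)\big)
\]
is symmetric on $\mathcal V$, where the scalar product is normalized by $\|\Psi\|=1$. Since $\|H^r\Xi\|\le C^{r+1}r!$, the operator $H_0$ is essentially self-adjoint. It generates the dynamics of the infinite chain, and the matrix elements of $e^{-itH_0}$ on $\mathcal V$ are real analytic in $t$.

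For $b=a$ we have a single helix, with $H=H_0$ and $H\Psi=0$. Put
\begin{equation}
\gamma=a+a^*\in\tfrac12+i\R,\qquad \mu=a^*-a\in\tfrac\tau2+\R .
\end{equation}
Let $\psi_p$ be the unit vector along $|a;0\rangle_p$. Let $\chi_p$ be the component of $\partial_a|a;0\rangle_p\big/\big\||a;0\rangle_p\big\|$ orthogonal to $\psi_p$. Then
\[
\|\chi_p\|^2=\partial_a\partial_{\bar a}\log\big\||a;0\rangle_p\big\|^2=\wp(\gamma)-\wp(\mu+p\eta).
\]
Let $|p\rangle$ be the helix with $\psi_p$ replaced by $\chi_p$, and define
\begin{equation}
G_{pq}(t)=\langle p|e^{-itH}|q\rangle .
\end{equation}
This one function determines all two-spin correlation functions. Indeed, for one-site operators $O,O'$,
\begin{equation}
\langle O_p(t)O'_q\rangle-\langle O_p\rangle\langle O'_q\rangle
=\frac{\langle\psi_p|O|\chi_p\rangle\langle\chi_q|O'|\psi_q\rangle}{\|\chi_p\|^2\|\chi_q\|^2}\,G_{pq}(t).
\end{equation}
The isolated values of $a$ at which $\chi_p$ or $\chi_q$ vanishes are covered by continuity.

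We shall use Araki's theorem \cite{Ara} for finite range interactions in one dimension. It states that $O_p(t)$ is entire in $t$, and is approximated by operators supported within distance $r$ of $p$ with an error decaying faster than exponentially in $r$, locally uniformly in $t\in\C$. Thus $G_{pq}(t)$ is entire in $t$, continuous in $a$, and decays faster than exponentially in $|p-q|$.

\section{Explicit expression of the partition function}

\subsection{Recursion relations}

Suppose that one of the $u_i$ equals $v$ or $v-\eta$, where $v$ is one of the $v_j$. In the two relations below, the products and $Z_{m-1,n-1}$ involve only the remaining lines:
\begin{align}
Z_{m,n}\big|_{u=v}={}&[a+c+v][b+d+v][c-a+(1-m)\eta][d-b+n\eta]\nonumber\\
&\times\prod_i\rho(u_i-v)\prod_j\rho(v-v_j)\ Z_{m-1,n-1}(a,b,c,d),\label{R1}\\
Z_{m,n}\big|_{u=v-\eta}={}&[a+b+v-\eta][c+d+v+x\eta][a-b][c-d]\nonumber\\
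&\times\prod_i\frac{[u_i-v]}{[\eta]}\prod_j\frac{[v-\eta-v_j]}{[\eta]}\ Z_{m-1,n-1}\big(a+\tfrac\eta2,b-\tfrac\eta2,c-\tfrac\eta2,d+\tfrac\eta2\big).\label{R2}
\end{align}

To obtain (\ref{R1}), let the two special lines meet at the left corner. Since $\Rc(0)=1$, the site $1-m$ decouples and contributes its pairing. What remains is one line with parameter $v$, which runs from the site $1$ to the site $x+1$ and crosses every other line once. By the Yang--Baxter equation we may let it cross the $v$-lines first, next to the wall $b$, and the $u$-lines last, next to the wall $d$. These crossings give the factors $\rho$ by (\ref{VF}), and the site $n$ then decouples.

To obtain (\ref{R2}), let the special lines meet at the bottom corner. By (\ref{special}) this vertex gives $[a+b+v-\eta][a-b]\,\Omega$. Using (\ref{VF}) on the walls $c$ and $d$, we lead the two legs of $\Omega$ to the sites $x$ and $x+1$. This divides by $\prod_j\rho(v-v_j)\prod_i\rho(u_i-v+\eta)$. Every other line now crosses both legs, and (\ref{qdet}) removes these crossings. The pairing of $\Omega$ with $\langle c;v|_x\langle d;v-\eta|_{x+1}$ is $[c+d+v+x\eta][c-d]$. Renumbering the remaining sites produces the shifts of $a,b,c,d$.

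\subsection{Solution and determinant form}

Put $e_k=a+d+k\eta$ and
\begin{align*}
C_k&=\prod_{j=0}^{k-1}[b-a-j\eta][c-d-j\eta]\ \prod_{j=k}^{n-1}[d-b+(j+1)\eta][c-a+(x-j)\eta],\\
r_k(z)&=\frac{[z+a+b-\eta][z+c+d+x\eta][z+e_k]}{[z+a+c][z+b+d][z+e_k-\eta]} .
\end{align*}
For all $m\ge n\ge0$ the partition function is given by
\begin{equation}
\frac{Z_{m,n}}{\prod_{i,j}\rho(u_i-v_j)}=\prod_{p=x+1}^{0}[d-a+p\eta]\prod_{j=1}^n[v_j+a+c][v_j+b+d]\ \sum_{k=0}^nC_k\,\frac{\prod_i[u_i+e_k]}{\prod_j[v_j+e_k]}\,D_k,\label{Z}
\end{equation}
where
\[
D_k=\sum_{\substack{S\subset\{1,\dots,n\}\\|S|=k}}\ \prod_{l\in S}\bigg(r_k(v_l)\prod_{i=1}^m\frac{[u_i-v_l]}{[u_i-v_l+\eta]}\prod_{j\notin S}\frac{[v_l-v_j-\eta]}{[v_l-v_j]}\bigg).
\]
We prove this in Appendix A.

As in the domain wall case \cite{Ros}, the sum is related to determinants by the Frobenius formula \cite{Fro}. With $\lambda=\tau/2$ and $\Phi(z)=[z+\lambda]/([z][\lambda])$, this formula reads
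\begin{equation}
\det\Phi(y_l-z_{l'})=\frac{[\lambda+\sum_l(y_l-z_l)]}{[\lambda]}\,\frac{\prod_{l<l'}[y_l-y_{l'}][z_{l'}-z_l]}{\prod_{l,l'}[y_l-z_{l'}]} .\label{Frob}
\end{equation}
In particular,
\begin{equation}
\Delta_k(z):=\frac{\prod_{l\ne l'}[z_l-z_{l'}]}{\prod_{l,l'}[z_l-z_{l'}-\eta]}=\frac{[\lambda]}{[\lambda-k\eta]}\det_{1\le l,l'\le k}\Phi(z_l-\eta-z_{l'}).\label{Delta}
\end{equation}
Taking residues, we find
\begin{equation}
D_k=\frac1{k!}\oint\Delta_k(z)\prod_{l=1}^k\bigg(r_k(z_l)\prod_i\frac{[u_i-z_l]}{[u_i-z_l+\eta]}\prod_j\frac{[z_l-v_j-\eta]}{[z_l-v_j]}\,\frac{dz_l}{2\pi i}\bigg),\label{Dint}
\end{equation}
where the contours enclose only the poles $v_j$. So $D_k$ is $[\lambda]/[\lambda-k\eta]$ times the sum of the principal $k\times k$ minors of an $n\times n$ matrix. When $u_i,v_j,\eta$ are scaled to zero at fixed $a,b,c,d$, the walls become four arbitrary constant vectors, which is the setting of \cite{BPS}.

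\section{Dynamical correlation functions}

\subsection{Two joined helices}

For $\Xi\in\mathcal V$, let $\av{\Xi}$ be its pairing with $\bigotimes_{p\le x}\langle c;0|_p\otimes\bigotimes_{p>x}\langle d;0|_p$, normalized by $\av\Psi=1$. We extract the moments $\av{H^r\Psi}$ from $Z_{m,n}$.

Take $n$ large compared with $r$, and put all $v_j=0$. Put also $u_i=0$, except for $r$ lines which enter near the site $-n/2$; call their parameters $u_1,\dots,u_r$. A line entering at the site $p$ acts as $\Rc_{p+n-1}(u)\cdots\Rc_p(u)$, which is the identity for $u=0$. No earlier line touches the site $p$, and no later line touches the site $p+n$.

Divide by $\rho(u)^n$ and differentiate at $u=0$. The crossings give $h_p+\dots+h_{p+n-1}$, and the initial vector gives $\partial_p$. By (\ref{H}) their sum is $H+\partial_{p+n}$. The term $\partial_{p+n}$ and the derivative of the final covector together give $\partial_u\log[b+d+u]|_{u=0}=\zeta(b+d)$. Therefore
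\begin{equation}
\av{(H+\zeta(b+d))^r\Psi}=\partial_{u_1}\cdots\partial_{u_r}\frac{Z_{m,n}(u)}{Z_{m,n}(0)\prod_i\rho(u_i)^n}\bigg|_{u=0}.\label{mom}
\end{equation}
Here $Z_{m,n}(0)$ is the product of the one-site pairings, which is the term $k=0$ of (\ref{Z}).

In (\ref{Z}) and (\ref{Dint}) the dependence on the $u_i$ is factorized under the integral. Each derivative in (\ref{mom}) therefore inserts the same factor
\[
\zeta(e_k)+\sum_{l=1}^k\big(\zeta(z_l-\eta)-\zeta(z_l)\big),
\]
and the moments can be summed to an exponential. Define
\begin{equation}
g(z)=[z]^xe^{-it\zeta(z)},\qquad f_k(z)=r_k(z)\frac{g(z-\eta)}{g(z)},\qquad
I_k=\frac1{k!}\oint\Delta_k(z)\prod_{l=1}^kf_k(z_l)\frac{dz_l}{2\pi i},\label{Ik}
\end{equation}
where all $z_l$ run over one small circle around $0$. We obtain
\begin{equation}
\begin{split}
\mathcal A(t):=\sum_{r\ge0}\frac{(-it)^r}{r!}\av{H^r\Psi}
={}&\sum_{k\ge0}\Big(\frac{[a+d]}{[e_k]}\Big)^xe^{-it(\zeta(e_k)-\zeta(b+d))}\\
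&\times\prod_{j=0}^{k-1}\frac{[b-a-j\eta][c-d-j\eta]}{[d-b+(j+1)\eta][c-a+(x-j)\eta]}\ I_k .
\end{split}\label{A}
\end{equation}

To justify the summation, assume that the one-site pairings are non-zero and that none of $c-a$, $d-b$, $a+d$ lies in $\R+\tau\Z$. All denominators are then bounded away from zero uniformly in $k$. By (\ref{Delta}) and Hadamard's inequality, $|\Delta_k|\le C^kk^{k/2}$. The $k$-th term of (\ref{A}), with its exponential expanded and estimated termwise, is at most $C^{k+1}e^{C(k+1)|t|}k^{k/2}/k!$. Hence the series converges absolutely and locally uniformly in $t\in\C$ and in $a,b,c,d$.

In particular, take $x=0$, $c=a^*$ and $d=b^*$, with $a+b^*\notin\R+\tau\Z$. The return amplitude of the two joined helices is then
\begin{equation}
\langle\Psi|e^{-itH_0}|\Psi\rangle=e^{it(\zeta(a+a^*)-\zeta(b+b^*))/2}\,\mathcal A(t).\label{return}
\end{equation}

\subsection{The two-point function}

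Let $J_q$ be the helix with its factors at the sites $q,q+1$ replaced by
\[
\partial_b\,(h_q+\partial_q-\partial_{q+1})|a;0\rangle_q|b;0\rangle_{q+1}\big|_{b=a}.
\]
The differentiated vector vanishes at $b=a$, so using $\partial_a$ instead would give $-J_q$. Apply $H$ to the helix with the parameter changed at the single site $q$, and differentiate. This gives the conservation law
\begin{equation}
H|q\rangle=J_{q-1}-J_q,\qquad\text{and hence}\qquad\sum_qG_{pq}(t)=\|\chi_p\|^2 .\label{cons}
\end{equation}
As for exclusion processes \cite{PS}, it is convenient to sum the correlation function twice:
\begin{equation}
W(x,t)=\sum_{p\le x}\ \sum_{q>0}G_{pq}(t),\qquad x\le0 .
\end{equation}

For the joined helices $H\Psi=(h_0+\partial_0-\partial_1)\Psi$. Hence $\partial_b\av{H^r\Psi}=\av{H^{r-1}J_0}$ at $b=a$, for $r\geq1$. At $c=d=a^*$, the derivative $\partial_c$ replaces $\langle\psi_p|$ by $-\langle\chi_p|$ at one of the sites $p\le x$. By (\ref{cons}),
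\[
\partial_b\partial_c\av{H^r\Psi}=-\sum_{p\le x}\langle p|H^{r-1}J_0\rangle=-\sum_{p\le x}\sum_{q>0}\langle p|H^r|q\rangle .
\]
Thus $W=-\partial_b\partial_c\mathcal A$ at $b=a$, $c=d=a^*$. In (\ref{A}) the term $k=0$ does not depend on $c$, and every other term contains the factor $[b-a][c-d]$. We arrive at the exact formula
\begin{equation}
W(x,t)=-\sum_{k\ge1}\frac{g(-\gamma)}{g(-\gamma-k\eta)}\,B_kI_k,\qquad
B_k=\frac{\prod_{j=1}^{k-1}[j\eta]^2}{\prod_{j=0}^{k-1}[\mu+(j+1)\eta][\mu+(x-j)\eta]},\label{W}
\end{equation}
where $I_k$ is evaluated at $b=a$, $c=d=a^*$. It holds for all $x\le0$, all $t$ and all $0<\eta<1$, provided $\gamma\notin\R+\tau\Z$. The remaining values of $\gamma$ are obtained as limits.

Translation by $q$ sites amounts to $a\to a-q\eta/2$. Writing $W_q$ for the translated function, we have for $p<q$
\begin{equation}
G_{pq}=W_{q-1}(p-q+1)-W_{q-1}(p-q)-W_q(p-q)+W_q(p-q-1).\label{G}
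\end{equation}
The case $p>q$ follows from $G_{pq}(t)=\overline{G_{qp}(-t)}$ for real $t$, and the case $p=q$ from (\ref{cons}).

\section{Periodic helices and their long-time limit}

A helix fits on a finite ring only if $\eta$ is rational. From now on $\eta=M/N$ in lowest terms, and $t$ is real. Then $B_k=0$ for $k>N$, so (\ref{W}) has only $N$ terms. The integrands in these terms grow exponentially with $t$. We first combine the terms into one coefficient of a Fredholm determinant, and then move the contours to positions where all exponentials have modulus one.

\subsection{Representation by strings}

Put $c=a^*$, $z_*=-\gamma$ and
\[
f(z)=f_N(z)=\frac{[z+2a-\eta][z+2c+x\eta]}{[z+\gamma][z+\gamma-\eta]}\,\frac{g(z-\eta)}{g(z)},\qquad
f^{(n)}(z)=\prod_{j=0}^{n-1}f(z-j\eta).
\]
The function $f$ is elliptic. In $f^{(n)}$ the factors $g$ telescope to $g(z-n\eta)/g(z)$.

Let $\xi$ be a formal variable. A \emph{string} of length $n$ on an oriented contour is the measure $\xi^nf^{(n)}(z)\,dz/2\pi i$ on that contour. We call $z$ its \emph{head} and $\hat z=z-n\eta$ its \emph{tail}. For $1\le j<N$, the \emph{pinned string} $\Pi_j$ is the point mass $\xi^j\operatorname{Res}_{z=z_*+j\eta}f^{(j)}$, with head $z_*+j\eta$ and tail $z_*$.

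Let $\cF$ be a finite collection of strings in which no tail coincides with a head on the torus. We regard $\cF$ as the disjoint union of these measure spaces, and set
\begin{equation}
L(\cF)=\sum_{k\ge1}\frac1k\int_{\cF^k}\Phi(\hat z_1-z_2)\Phi(\hat z_2-z_3)\cdots\Phi(\hat z_k-z_1).\label{L}
\end{equation}
The usual Fredholm expansion is the identity of formal series
\begin{equation}
e^{-L(\cF)}=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{\cF^k}\det\Phi(\hat z_l-z_{l'}).\label{Fred}
\end{equation}

Let $\cF_0$ consist of the string of length one on a small circle around $0$, together with $\Pi_1,\dots,\Pi_{N-1}$. We claim that
\begin{equation}
W(x,t)=-\beta\cdot\big(\text{coefficient of $\xi^N$ in }e^{-L(\cF_0)}\big),\qquad\beta=(-1)^{N+M+Mx}B_N .\label{WL}
\end{equation}
Two pinned strings have the same tail and give equal rows in (\ref{Fred}). So a term of order $\xi^N$ contains $k$ strings of length one and, if $j=N-k>0$, the string $\Pi_j$. The first factor in (\ref{Frob}) equals $(-1)^M$. The presence of $\Pi_j$ multiplies $\Delta_k$ by
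\[
\frac1{[-j\eta]}\prod_{l=1}^k\frac{[z_l+\gamma-\eta][z_l+\gamma-j\eta]}{[z_l+\gamma][z_l+\gamma-(j+1)\eta]}=\frac1{[-j\eta]}\prod_{l=1}^k\frac{f_k(z_l)}{f(z_l)} .
\]
Moreover,
\[
\frac{\operatorname{Res}f^{(j)}}{[-j\eta]}=(-1)^{j+1}\frac{g(z_*)}{g(z_*+j\eta)}\prod_{l=1}^j\frac{[\mu-(l-1)\eta][\mu+(x+l)\eta]}{[l\eta]^2}
=(-1)^{j+1+Mx}\frac{g(z_*)}{g(z_*-k\eta)}\,\frac{B_k}{B_N}.
\]
Comparison with (\ref{W}) proves (\ref{WL}).

We shall also need the identity
\begin{equation}
\beta f^{(N)}(z)=\wp_N(z+\gamma)-\wp_N(\mu),\qquad \wp_N(z)=\sum_{j=0}^{N-1}\wp(z+j/N).\label{norm}
\end{equation}
Both sides have the periods $1/N$ and $\tau$. Both have a single double pole, with leading term $(z+\gamma)^{-2}$, and both vanish at $z+\gamma=\mu$. This proves (\ref{norm}).

We now describe the deformed contours. Strings arise from residues as in \cite{BC}, and the selection rule below is analogous to that of Takahashi and Suzuki \cite{TS}. For $0<|s|<\frac12$, let $\Gamma_s$ be the circle $\re z=s$ on the torus, oriented upwards if $s>0$ and downwards if $s<0$. Real parts are taken modulo $1$. Call a string of length $n$ on $\Gamma_s$ \emph{balanced} if
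\[
s-n\eta\equiv-s,\qquad s-j\eta\in(-|s|,|s|)\quad\text{for }0<j<n .
\]
This forces $s\in\frac1{2N}\Z$. Put $s_*=\frac12-\frac1{2N}$. For $0<s<s_*$, let $\cF_s$ consist of
\begin{itemize}
\item two \emph{active} strings on $\Gamma_{\pm s}$, whose lengths $n_\pm$ are the least $n\ge1$ with $\pm s-n\eta\notin[-s,s]$;
\item all balanced strings on circles $\Gamma_{s'}$ with $|s'|<s$;
\item those $\Pi_j$ whose heads lie outside the strip $|\re z|\le s$.
\end{itemize}
We show in Appendix B that (\ref{WL}) remains true, for every helix, when $\cF_0$ is replaced by $\cF_s$ with $s$ slightly below $s_*$. For such $s$ no pinned strings are left. The active tails lie on $\re z=\pm(s+1/N)$, so that $n_++n_-=N$.

\subsection{The ballistic limit}

Below, the constants in $O(\cdot)$ depend on $\ell,\eta,a$, but not on $x$ or $t$. The key property is $|g(-\bar z)|=|g(z)|$. It implies $|g(\hat z)/g(z)|=1$ for a balanced string, and also for an active string at $s=s_*$. The other factors of $f^{(n)}$ are bounded there, because all points $z-j\eta$, $0\le j\le n$, stay away from $\re z=\frac12$. Up to sign, these factors and $\beta$ depend on $x$ only modulo $N$.

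Consider a term of (\ref{L}) of order at most $\xi^N$. If it does not contain both active strings, we may put $s=s_*$ without any tail meeting a head. The term is then $O(1)$. If it contains both, it contains nothing else, since $n_++n_-=N$. Therefore
\begin{equation}
W=\beta X+O(1),\qquad
X=\int_{\Gamma_s}\frac{dz}{2\pi i}\int_{\Gamma_{-s}}\frac{dz'}{2\pi i}\,f^{(n_+)}(z)f^{(n_-)}(z')\,\Phi(u)\Phi(-u),
\end{equation}
where $u=z+1/N-z'$.

Put $z(y)=s_*+iy$, $F_+(y)=f^{(n_+)}(z(y))$ and $F_-(y)=f^{(n_-)}(z(y)+1/N)$. Represent $\Gamma_{-s}$ by $\re z'=1-s$, so that $\re u$ is small and negative. We have $\Phi(u)\Phi(-u)=\wp(\lambda)-\wp(u)$. Up to a function holomorphic for $|\re u|<1$, the function $\wp(u)$ equals
\[
\frac{(\pi/\ell)^2}{\sinh^2(\pi u/\ell)}=\Big(\frac{2\pi}\ell\Big)^2\sum_{j\ge1}j\,e^{2\pi ju/\ell}.
\]
Let $s\to s_*$. In terms of the Fourier coefficients of the $\ell$-periodic functions $F_\pm$ we get
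\begin{equation}
\begin{split}
X&=\sum_{j\ge1}j\,\widehat F_+(-j)\widehat F_-(j)+O(1)\\
&=\frac1{4\pi i}\int_0^\ell F_+F_-'\,dy+\frac1{8\pi^2}\int_0^\ell dy\int_\R\frac{d\epsilon}{\epsilon^2}\,\delta_\epsilon F_+\,\delta_\epsilon F_-+O(1).
\end{split}\label{X}
\end{equation}
Here $\delta_\epsilon F(y)=F(y+\epsilon/2)-F(y-\epsilon/2)$, and we used $\int_\R4\sin^2(\kappa\epsilon/2)\,\epsilon^{-2}d\epsilon=2\pi|\kappa|$.

Introduce the two real functions
\begin{equation}
E(y)=2\re\zeta\Big(\frac12-\frac1{2N}+iy\Big),\qquad
w(y)=\wp_N\Big(\frac1{2N}+i(y+\im\gamma)\Big)-\wp_N(\mu).\label{Ew}
\end{equation}
The product formula for $\theta_1$ gives $E>0$. The monotonicity of $\wp_N$ along the boundary of its half-period rectangle gives $w\ge0$.

Since $z(y)+1/N=1-\overline{z(y)}$, we have $g(z(y))/g(z(y)+1/N)=e^{i\Theta(y)}$ with $\Theta$ real and
\[
\Theta'=xE-tE' .
\]
Thus $F_\pm=U_\pm e^{\mp i\Theta}$, where $U_\pm$ and $U_\pm'$ are bounded on bounded intervals. By (\ref{norm}), $\beta U_+U_-=w$.

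Let $\Lambda=2+|x|+|t|$. The region $|\epsilon|>1$ contributes $O(1)$ to (\ref{X}). For $|\epsilon|\le1$ we have $\delta_\epsilon F_\pm=U_\pm\,\delta_\epsilon e^{\mp i\Theta}+O(|\epsilon|)$ and $\delta_\epsilon\Theta=\epsilon\Theta'+O(\Lambda|\epsilon|^3)$. Hence
\[
\delta_\epsilon F_+\,\delta_\epsilon F_-=4U_+U_-\sin^2(\epsilon\Theta'/2)+O\big(|\epsilon|\min(1,\Lambda|\epsilon|)\big)+O\big(\min(1,\Lambda|\epsilon|^3)\big).
\]
The two errors contribute $O(\log\Lambda)$ and $O(\Lambda^{1/3})$. The main terms of (\ref{X}) add up to $\frac1{4\pi}\int U_+U_-(\Theta'+|\Theta'|)\,dy$.

Let $\nu$ be the positive measure on $\R$ defined by
\begin{equation}
\int Q(v)\,d\nu(v)=\frac1{2\pi}\int_0^\ell Q\Big(\frac{E'(y)}{E(y)}\Big)\,w(y)E(y)\,dy .\label{nu}
\end{equation}
Write $(\cdot)_+$ for the positive part. We have proved that for every periodic helix, uniformly in the integer $x\le0$ and in $t\in\R$,
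\begin{equation}
W(x,t)=\int(x-tv)_+\,d\nu(v)+O\big((2+|x|+|t|)^{1/3}\big).\label{asym}
\end{equation}

To interpret this, average the two-point function over a period:
\[
\overline G_p(t)=\frac1N\sum_{q=1}^NG_{q+p,q}(t).
\]
A translation preserves $\gamma$ and shifts $\mu$ by a multiple of $\eta$, so it preserves $\nu$. A translation by $N$ sites is a global spin rotation which leaves $G$ unchanged. Averaging (\ref{asym}) therefore gives the same asymptotics for $\sum_p(x-p)_+\overline G_p$, $x\le0$. By Hermiticity, $\sum_p(p-x)_+\overline G_p=\int(tv-x)_+\,d\nu+O(\Lambda^{1/3})$ for $x\ge0$. Both estimates extend to real $x$ by linear interpolation.

The total masses agree exactly. Integrate $\zeta(z)$ and $\wp_N(z+\gamma)\zeta(z)$ around a rectangle of height $\ell$ with vertical sides $\re z=\frac12\pm\frac1{2N}$. This gives $\frac1{2\pi}\int_0^\ell E\,dy=1/N$ and $\frac1{2\pi}\int_0^\ell\wp_N(z(y)+\gamma)E\,dy=\wp(\gamma)$. Hence, by (\ref{cons}),
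\[
\nu(\R)=\wp(\gamma)-\wp_N(\mu)/N=\sum_p\overline G_p(t).
\]

By Taylor's formula, a smooth compactly supported function $Q$ is a constant plus a superposition of the functions $(v'-v)_+$ with $v'\le0$ and $(v-v')_+$ with $v'\ge0$. By the Lieb--Robinson bound \cite{LR}, $|\overline G_p(t)|\le Ce^{C|t|-|p|}$, so the condition on the support can be dropped. Finally we obtain the ballistic limit: \emph{for every periodic helix and every smooth function $Q$ of polynomial growth,}
\begin{equation}
\sum_{p\in\Z}Q(p/t)\,\overline G_p(t)=\int Q\,d\nu+O(t^{-2/3}),\qquad t\to+\infty .\label{main}
\end{equation}

The choice $Q(v)=e^{-i\kappa v}$ gives the dynamical structure factor at wave number $\kappa/t$. The choice $Q(v)=v^2$ gives the Drude weight of the conservation law (\ref{cons}). The measure $\nu$ does not depend on the numerator $M$. It is never a point mass, because $E'/E$ is analytic and not constant.

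Now let $N\to\infty$ at fixed $\ell$ and $a$. Then $NE(y)\to\wp(\frac12+iy)>0$, together with its derivatives. Up to an exponentially small constant,
\[
w(y)=\sum_{j\in\Z}\frac{\pi^2N^2}{\cosh^2\pi N(y+\im\gamma+j\ell)} .
\]
So $y$ concentrates at $-\im\gamma$, with variance asymptotic to $1/(12N^2)$. The variance of the normalized measure $\nu/\nu(\R)$ therefore satisfies
\begin{equation}
N^2\operatorname{Var}(v)\longrightarrow\frac1{12}\Big(\frac{d^2}{dy^2}\log\wp\big(\tfrac12+iy\big)\Big)^2\bigg|_{y=\im\gamma}.
\end{equation}
The ballistic width is thus positive at every rational $\eta$, and tends to zero along any sequence of rationals with growing denominators. In particular it is discontinuous at every rational $\eta$.

\section{Conclusions}

We have computed the partition function (\ref{Z}) of the eight-vertex model with four independent helix walls. It yields the return amplitude (\ref{return}) of two joined helices and the dynamical two-point functions (\ref{W}), (\ref{G}) of a helix in the infinite XYZ chain. For periodic helices we have proved the ballistic limit (\ref{main}), with the velocity distribution given by (\ref{Ew}) and (\ref{nu}).

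The exact formulas hold for irrational $\eta$ as well, but our long-time analysis does not, because its constants depend on $N$. Also, (\ref{main}) is a limit against test functions and does not describe the oscillations of an individual $G_{pq}(t)$.

\appendix
\section{Proof of the expression (\ref{Z})}

It suffices to treat generic parameters. Multiplying (\ref{Z}) by $\prod_{i,j}[u_i-v_j+\eta]$, we must show that
\begin{equation}
[\eta]^{mn}Z_{m,n}=\prod_{p=x+1}^0[d-a+p\eta]\ \sum_ST_S,\label{claim}
\end{equation}
where, with $k=|S|$,
\begin{align*}
T_S={}&C_k\prod_{l\in S,\,j\notin S}\frac{[v_l-v_j-\eta]}{[v_l-v_j]}\ \prod_{l\in S}\frac{[v_l+a+b-\eta][v_l+c+d+x\eta]}{[v_l+e_k-\eta]}\\
&\times\prod_{j\notin S}\frac{[v_j+a+c][v_j+b+d]}{[v_j+e_k]}\ \prod_{i=1}^m\Big([u_i+e_k]\prod_{l\in S}[u_i-v_l]\prod_{j\notin S}[u_i-v_j+\eta]\Big).
\end{align*}
Following Izergin and Korepin \cite{Kor,Ize}, we use induction on $n$, keeping $x$ fixed. Both sides are symmetric in the $u_i$ and in the $v_j$.

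\begin{itemize}
\item For $n=0$ both sides are the product of the one-site pairings.

\item Put $u_m=v_n=v$. Then $T_S=0$ if $n\in S$. Otherwise $T_S$ is the corresponding term for the $(m-1)\times(n-1)$ lattice, multiplied by
\[
[\eta][a+c+v][b+d+v][d-b+n\eta][c-a+(1-m)\eta]\prod_{i<m}[u_i-v+\eta]\prod_{j<n}[v-v_j+\eta].
\]
This agrees with (\ref{R1}).

\item Put $v_n=v$ and $u_m=v-\eta$. Then $T_S=0$ if $n\notin S$. Denote by a prime the quantities for the smaller lattice with the shifted parameters of (\ref{R2}). The combinations $a+b$, $c+d$, $a+c$, $b+d$ and $d-a$ are unchanged, while $e'_{k-1}=e_k$ and $C_k=[b-a][c-d]\,C'_{k-1}$. Hence for $n\in S$
\[
T_S=[-\eta][b-a][c-d][v+a+b-\eta][v+c+d+x\eta]\prod_{i<m}[u_i-v]\prod_{j<n}[v-\eta-v_j]\ T'_{S\setminus\{n\}} .
\]
This agrees with (\ref{R2}).

\item By (\ref{quasi}) and (\ref{phi}), $Z_{m,n}$ is an entire function of $u_m$ with the same multipliers as $[u_m+a+d]\prod_j[u_m-v_j+\eta]$. The same is true of every $T_S$. A non-zero function of this kind has exactly $n+1$ zeros on the torus, with sum $\sum_jv_j-n\eta-a-d$. By the induction hypothesis, the difference of the two sides of (\ref{claim}) vanishes at the $2n$ points $v_j$ and $v_j-\eta$. For $n\ge2$ these are too many zeros, and for $n=1$ they have the wrong sum.
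\end{itemize}
The difference is therefore zero, which proves (\ref{Z}).

\section{Deformation of the contours}

The right-hand sides of (\ref{W}) and (\ref{WL}) are equal also for $c$ near $a^*$, if we put $\gamma=a+c$ and $\mu=c-a$. We first choose $c$ so that $\re z_*$ is close to $\frac12$ but not in $\frac1{2N}\Z$. We prove that $L(\cF_s)=L(\cF_0)$ for all but finitely many $s\in(0,s_*)$.

Two observations are needed. First, for $s<s_*$ the complement of $[-s,s]$ has length greater than $1/N$, so it meets every orbit of the rotation by $\eta$. Hence $n_\pm<N$. For the same reason $\Gamma_s$ and $\Gamma_{-s}$ cannot both carry balanced strings, since together these would form a whole orbit inside $[-s,s]$. So no balanced tail meets a balanced head.

Second, the coefficient of $\xi^K$ in (\ref{L}) is $1/K$ times a sum over all ways of cutting the cycle $\Z/K\Z$ into arcs and labelling each arc by a string of the same length. Merging two consecutive strings removes a cut and changes no combinatorial factor.

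For small $s$ we have $n_\pm=1$, there are no balanced strings, and all $\Pi_j$ are present. The integrands are elliptic in each variable, so the small circle can be deformed to $\Gamma_s\cup\Gamma_{-s}$. Thus $L(\cF_s)=L(\cF_0)$.

Now increase $s$. The function $f^{(n)}$ is singular only when the head or the tail is at $0$, or when $z=z_*+j\eta$ with $0\le j\le n$. An active head lies on the boundary of the strip and an active tail lies outside it, so neither reaches $0$. The factors $\Phi$ are singular only when a tail meets a head. Hence only the following two events can occur, and by the choice of $z_*$ they occur one at a time.

\begin{itemize}
\item \emph{An active tail reaches the strip, at $s=s_0$.} By symmetry, let it belong to the string $\mathsf A$ on $\Gamma_s$, and let $\mathsf B$ be the other active string. The tail moves with the same speed as the head, so it arrives at $\re z=-s_0$. Thus $\mathsf A$ becomes balanced, and every balanced string arises in this way. By the first observation, the tail of $\mathsf B$ is still strictly outside the strip.

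Leave $\mathsf A$ on $\Gamma_{s_0}$, and move $\mathsf B$ outwards across $\Gamma_{-s_0}$. Wherever $\mathsf B$ follows $\mathsf A$ in (\ref{L}), we cross the pole of $\Phi(\hat z-z')$ at $z'=\hat z$, whose residue is $-1$. The old integral equals the new one plus a term in which the pair $\mathsf{AB}$ is replaced by a single string on $\Gamma_{s_0}$, with weight
\[
f^{(n_+)}(z)f^{(n_-)}(z-n_+\eta)=f^{(n_++n_-)}(z).
\]
Its intermediate points lie in the strip for $s$ slightly above $s_0$, and its tail lies outside. It is therefore the new active string, and the new collection is again $\cF_s$.

\item \emph{An active contour, carrying a string $\mathsf A$ of length $n$, passes through $z_*+j\eta$ with $1\le j<N$.} This includes all cases in which an active tail meets $z_*$ or a pinned head. The points $z,\dots,z-(n-1)\eta$ lie in the strip and $z_*$ does not, so $j\ge n$.

If $j=n$, we cross the simple pole of $f^{(n)}$. The new string $\mathsf A$ is then the old one plus $\Pi_j$.

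If $j>n$, the tail of $\mathsf A$ passes through the head of $\Pi_{j-n}$. This pinned string belongs to $\cF_s$, because its head is outside the strip. Wherever $\Pi_{j-n}$ follows $\mathsf A$, we cross a pole of $\Phi$ with residue $+1$. The residue replaces the pair by a point mass of weight $f^{(n)}(z_*+j\eta)\operatorname{Res}f^{(j-n)}=\operatorname{Res}f^{(j)}$, which is $\Pi_j$.

In both cases the terms containing $\Pi_j$ are absorbed exactly by moving the contour. So $\Pi_j$ leaves the collection, as the definition of $\cF_s$ requires.
\end{itemize}

This proves $L(\cF_s)=L(\cF_0)$. For $s$ slightly below $s_*$, the coefficients of $L(\cF_s)$ are analytic in $a$ and $c$ as long as $\re z_*$ is close to $\frac12$. We may therefore return to $c=a^*$. The case $\gamma\in\R+\tau\Z$ follows from the continuity of $W$ in $a$. Thus (\ref{WL}) holds with $\cF_s$ in place of $\cF_0$ for every helix.

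\begin{thebibliography}{99}
\bibitem{Bax73} R.J. Baxter, Ann. Phys. 76 (1973) 1, 25, 48.
\bibitem{GZ} Ya.I. Granovskii and A.S. Zhedanov, Zh. Eksp. Teor. Fiz. 89 (1985) 2156.
\bibitem{PZK} V. Popkov, X. Zhang and A. Kl\"umper, arXiv:2102.03295.
\bibitem{ZKP} X. Zhang, A. Kl\"umper and V. Popkov, arXiv:2204.05732.
\bibitem{BBH} D. Bhowmick, V.B. Bulchandani and W.W. Ho, arXiv:2505.05435.
\bibitem{Jep} P.N. Jepsen et al., Nature Phys. 18 (2022) 899.
\bibitem{GP} F. Gerken and T. Posske, arXiv:2612.27165.
\bibitem{KMST} N. Kitanine, J.M. Maillet, N.A. Slavnov and V. Terras, arXiv:hep-th/0407108.
\bibitem{Bab} C. Babenko, F. G\"ohmann, K.K. Kozlowski, J. Sirker and J. Suzuki, arXiv:2012.07378.
\bibitem{Las} M. Lashkevich, Nucl. Phys. B 621 (2002) 587.
\bibitem{NT} G. Niccoli and V. Terras, arXiv:2507.20299.
\bibitem{Doy} B. Doyon, arXiv:1711.04568.
\bibitem{Pro} T. Prosen, arXiv:1103.1350.
\bibitem{CDV} M. Collura, A. De Luca and J. Viti, Phys. Rev. B 97 (2018) 081111.
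\bibitem{Ste} J.-M. St\'ephan, arXiv:1707.06625.
\bibitem{Kor} V.E. Korepin, Commun. Math. Phys. 86 (1982) 391.
\bibitem{Ize} A.G. Izergin, Sov. Phys. Dokl. 32 (1987) 878.
\bibitem{BPS} S. Belliard, R.A. Pimenta and N.A. Slavnov, SciPost Phys. 16 (2024) 009.
\bibitem{CB} M. Cornillault and S. Belliard, arXiv:2509.11797.
\bibitem{Agg} A. Aggarwal, Duke Math. J. 167 (2018) 269.
\bibitem{Ros} H. Rosengren, Adv. Appl. Math. 43 (2009) 137.
\bibitem{PRS} S. Pakuliak, V. Rubtsov and A. Silantyev, J. Phys. A 41 (2008) 295204.
\bibitem{YZ} W.-L. Yang and Y.-Z. Zhang, arXiv:0903.3089.
\bibitem{Yang} W.-L. Yang, X. Chen, J. Feng, K. Hao, B.-Y. Hou, K.-J. Shi and Y.-Z. Zhang, arXiv:1107.5627.
\bibitem{Bax82} R.J. Baxter, \emph{Exactly Solved Models in Statistical Mechanics}, Academic Press, 1982.
\bibitem{TF} L.A. Takhtajan and L.D. Faddeev, Russian Math. Surveys 34:5 (1979) 11.
\bibitem{Ara} H. Araki, Commun. Math. Phys. 14 (1969) 120.
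\bibitem{Fro} G. Frobenius, J. Reine Angew. Math. 93 (1882) 53.
\bibitem{PS} M. Pr\"ahofer and H. Spohn, in \emph{In and Out of Equilibrium}, Progr. Probab. 51, Birkh\"auser, 2002, p.~185.
\bibitem{BC} A. Borodin and I. Corwin, Probab. Theory Relat. Fields 158 (2014) 225.
\bibitem{TS} M. Takahashi and M. Suzuki, Prog. Theor. Phys. 48 (1972) 2187.
\bibitem{LR} E.H. Lieb and D.W. Robinson, Commun. Math. Phys. 28 (1972) 251.
\end{thebibliography}

\end{document}
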